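\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A compact absorbing set for SQG in $L^2$]{A compact absorbing set for the
forced critical surface quasi-geostrophic equation in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cheskidov and Dai that the critical
surface quasi-geostrophic equation with a force in $L^p(\T^2)$, $p>2$, has a
compact global attractor in $L^2(\T^2)$ with the uniform tracking property.
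The $L^q$ maximum principle, applied once with $q=p$ and once with $q=1$,
produces a compact absorbing set. The attractor is then obtained from the
Arzel\`a--Ascoli theorem. No $L^\infty$ bound, commutator estimate, energy
equality for weak solutions, or theory of weak attractors is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the forced critical surface quasi-geostrophic (SQG) equation
\begin{equation}\label{QG}
\partial_t\theta+u\cdot\nabla\theta+\nu\La\theta=f,\qquad
u=R^\perp\theta=\nabla^\perp\La^{-1}\theta,
\end{equation}
in the periodic box $\T^2=[0,L]^2$. Here $\nu>0$, $\La=\sqrt{-\Delta}$, and
$\nabla^\perp=(-\partial_2,\partial_1)$. The force $f$ does not depend on time,
and both $f$ and $\theta$ have mean zero. The unknown $\theta$ models the
temperature on the boundary of a rapidly rotating stratified fluid, and $u$ is
the velocity that carries it \cite{CMT}.

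Weak solutions of \eqref{QG} with $L^2$ data go back to Resnick \cite{Re}.
Global regularity without a force was proved by Kiselev, Nazarov and Volberg
\cite{KNV} and by Caffarelli and Vasseur \cite{CaV}. For
$f\in L^\infty\cap H^1$, Constantin, Tarfulea and Vicol \cite{CTV} constructed
an attractor for $H^1$ solutions, and Constantin, Coti Zelati and Vicol
\cite{CCZV} showed that it attracts bounded subsets of $H^1$.

For $L^2$ data and $f\in L^p$, $p>2$, the attractor was found by Cheskidov and
Dai \cite{CD}. Their proof has three parts. De Giorgi iteration bounds viscosity
solutions in $L^\infty$. A Littlewood--Paley estimate of the energy flux then
gives the energy equality. Finally, the theory of evolutionary systems
\cite{CF,Ch} provides a weak attractor and upgrades it to a strong one.
Coti Zelati and Kalita \cite{CZK} later obtained a compact absorbing set for
$f\in L^\infty\cap H^{1/2}$, by adding H\"older and Sobolev estimates to the
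$L^\infty$ bound. Recently Yuzbasioglu \cite[Remark 2.2]{Y} observed that the
energy equality also follows from renormalization and a DiPerna--Lions
commutator estimate in $L^1$. This can replace the first two parts of the
argument in \cite{CD}, and leaves the third in place.

Here we bypass all three parts, by constructing a compact absorbing set directly
from the energy inequality and the maximum principle. We obtain the main theorem
of \cite{CD} in full.

\begin{Theorem}\label{thm:main}
Let $f\in L^p(\T^2)$ for some $p>2$, and set
\[
\A=\{v(0):\ v \text{ is a viscosity solution of \eqref{QG} on } \R,
\text{ bounded in } L^2\}.
\]
Then $\A$ is a nonempty compact subset of $L^2(\T^2)$. It is the global
attractor, that is, the smallest closed set that attracts every bounded subset
of $L^2$ uniformly in the $L^2$ norm.

Moreover, given a bounded set $B\subset L^2$ and $\delta,T>0$, there is a time
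$t_0$ with the following property. For each $t^*>t_0$ and each viscosity
solution $\theta$ on $[0,\infty)$ with $\theta(0)\in B$, there is a viscosity
solution $v:\R\to\A$ such that
\begin{equation}\label{tracking}
\|\theta(t)-v(t)\|_{L^2}<\delta\qquad\text{for all } t\in[t^*,t^*+T].
\end{equation}
\end{Theorem}

The difficulty is that the energy inequality controls the $H^{1/2}$ norm only on
average in time, while compactness is needed at every time $t$. We compare
$\theta$ with the solution $z$ of the equation without drift and force that
starts from $\theta(s)$ at an earlier time $s$. The maximum principle in $L^1$
gives
\[
\|\theta(t)-z(t)\|_{L^1}^2\lesssim(t-s)\big(1+\|\theta(s)\|_{H^{1/2}}^2\big).
\]
Since $1/(t-s)$ is not integrable, the right side is small for some $s$ not too
close to $t$. For this $s$, the function $z(t)$ lies in a fixed ball of
$H^{1/2}$. This gives compactness in $L^1$, and an $L^p$ bound turns it into
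compactness in $L^2$.

The individual tools are classical. The $L^q$ maximum principle is due to
Resnick \cite{Re} and C\'ordoba and C\'ordoba \cite{CC}; for the $H^{-1/2}$
energy balance see \cite{Re,Ma}. Comparison with a regular function in $L^1$ is
in the spirit of Kruzhkov \cite{Kr}, and the choice of $s$ is the pigeonhole
argument of the Courant--Lebesgue lemma. The idea of seeking a logarithmic gain
in $L^1$ was suggested by the work of Ben Belgacem and Jabin \cite{BJ} on
continuity equations. The passage from a compact absorbing set to the attractor
is the usual one for trajectory attractors \cite{CVi}, and we include it in full.
What appears to be new is the compactness argument of Section~\ref{sec:compact}.

Section~\ref{sec:Lq} contains the definitions and the two basic estimates. The
absorbing set is built in Section~\ref{sec:compact}, and
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:att}.

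\subsection{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\T^2)$ and $(\cdot,\cdot)$ for the
inner product of $L^2$. Since the torus has finite measure, we may and do assume
that $2<p\le4$. The constants $c$, $C$, $M$, and those implicit in $\lesssim$,
depend only on $\nu$, $L$, $p$ and $\|f\|_p$. We use the Sobolev embedding
$H^{1/2}\subset L^4$ and the compactness of the embeddings
$H^{1/2}\subset L^2\subset H^{-1/2}$. We also set
\[
W(s,t)=L^2(s,t;H^2)\cap H^1(s,t;L^2)\subset C([s,t];H^1).
\]

\section{$L^q$ estimates}\label{sec:Lq}

All estimates will be carried out on the regularized equation
\begin{equation}\label{VQG}
\partial_t\theta+u\cdot\nabla\theta+A\theta=f,\qquad u=R^\perp\theta,\qquad
A=\nu\La-\e\Delta,\qquad 0<\e\le1,
\end{equation}
and will be uniform in $\e$. We take for granted its standard solution theory,
which is the same as that of the two dimensional Navier--Stokes equations
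\cite[Chapter III]{Te}: each mean-zero $\theta(0)\in L^2$ launches a unique
solution in $C([0,\infty);L^2)\cap L^2_{\mathrm{loc}}([0,\infty);H^1)$, and this
solution belongs to $W(s,t)$ whenever $0<s<t$.

\begin{Definition}
A weak solution of \eqref{QG} on $[a,b]$ is a mean-zero function
$\theta\in C_{\mathrm w}([a,b];L^2)$ that solves \eqref{QG} in the sense of
distributions, with $u\cdot\nabla\theta=\nabla\cdot(u\theta)$. It is a viscosity
solution if there are solutions $\theta_n$ of \eqref{VQG} on $[a,b]$, with
$\e=\e_n\to0$, such that $(\theta_n(t),\phi)\to(\theta(t),\phi)$ uniformly on
$[a,b]$ for every $\phi\in L^2$. On an unbounded interval we require this on
each compact subinterval. A solution on $\R$ is called complete.
\end{Definition}

As in \cite{CD}, the initial data of the approximations converge only weakly in
$L^2$. They do converge strongly in $H^{-1/2}$, so we measure the data in that
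norm.

\begin{Lemma}\label{le:energy}
There is a constant $M$, and for each $r>0$ a time $\tau_r\ge2$, such that every
solution of \eqref{VQG} with $\|\La^{-1/2}\theta(0)\|_2\le r$ satisfies
\begin{equation}\label{energy}
\sup_{[t-1,t]}\|\theta\|_2\le M,\qquad
\int_{t-1}^t\big(1+\|\La^{1/2}\theta(s)\|_2^2\big)\,ds\le M
\qquad\text{for all } t\ge\tau_r.
\end{equation}
\end{Lemma}

\begin{proof}
The term $u\cdot\nabla\theta$ is orthogonal to $\theta$ because
$\nabla\cdot u=0$. It is also orthogonal to $\La^{-1}\theta$, because
$u\cdot\nabla\La^{-1}\theta=0$. Testing \eqref{VQG} with these two functions and
using Young's inequality, we get
\[
\frac{d}{dt}\|\La^{-1/2}\theta\|_2^2+\nu\|\theta\|_2^2\le C,\qquad
\frac{d}{dt}\|\theta\|_2^2+\nu\|\La^{1/2}\theta\|_2^2\le C.
\]
By the first inequality, $\nu\|\theta(s)\|_2^2\le r^2+C$ for some $s\in(0,1)$.
The second, together with the Poincar\'e and Gr\"onwall inequalities, then gives
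\[
\|\theta(t)\|_2^2\le\nu^{-1}(r^2+C)e^{-c(t-1)}+C,\qquad t\ge1.
\]
Choose $\tau_r\ge2$ so that the first term on the right is at most $1$ for
$t\ge\tau_r-1$. This gives the first bound in \eqref{energy}. The other follows
by integrating the second inequality over $[t-1,t]$.
\end{proof}

The next lemma is the maximum principle of \cite{Re,CC}. We recall its proof.

\begin{Lemma}\label{le:max}
Let $1\le q<\infty$, let $u\in L^4(\T^2\times(s,t))$ be divergence free, and let
$w\in W(s,t)$ solve $\partial_tw+u\cdot\nabla w+Aw=g$ with $g\in L^1(s,t;L^q)$.
Then
\[
\|w(t)\|_q\le\|w(s)\|_q+\int_s^t\|g(\sigma)\|_q\,d\sigma.
\]
\end{Lemma}

\begin{proof}
For $\eta>0$, the function $\Phi(\xi)=(\xi^2+\eta^2)^{q/2}$ is smooth and convex,
and $|\Phi'|\le q\Phi^{1-1/q}$. The operator $e^{-hA}$, $h>0$, is convolution
with a probability density, namely a Poisson kernel convolved with a heat
kernel. Convexity and Jensen's inequality therefore give, at almost every time,
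\[
\big(\Phi'(w),e^{-hA}w-w\big)\le
\int_{\T^2}\big(\Phi(e^{-hA}w)-\Phi(w)\big)\,dx\le0.
\]
Dividing by $h$ and letting $h\to0$, we find $(\Phi'(w),Aw)\ge0$. Also
$(\Phi'(w),u\cdot\nabla w)=\int u\cdot\nabla\Phi(w)\,dx=0$. Hence
$y=\int\Phi(w)\,dx>0$ obeys
\[
y'\le(\Phi'(w),g)\le q\,y^{1-1/q}\|g\|_q,
\]
that is, $(y^{1/q})'\le\|g\|_q$. Integrate in time and let $\eta\to0$.
\end{proof}

\section{Compactness in $L^2$}\label{sec:compact}

We now show that a single compact set absorbs the solutions of all the
regularized equations.

\begin{Theorem}\label{thm:K}
There is a compact set $K\subset L^2$ such that, for all $r>0$ and $\e\in(0,1]$,
every solution of \eqref{VQG} with $\|\La^{-1/2}\theta(0)\|_2\le r$ satisfies
$\theta(t)\in K$ for all $t\ge\tau_r$.
\end{Theorem}

\begin{proof}
Let $S$ be the set of all the values $\theta(t)$ in the statement. It suffices to
prove that $S$ is totally bounded in $L^2$, and to take its closure for $K$. Fix
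one such $\theta$ and $t$, and put $D(s)=1+\|\La^{1/2}\theta(s)\|_2^2$. By
\eqref{energy},
\[
\int_{t-1}^tD(s)\,ds\le M,\qquad
\|u\|_2=\|\theta\|_2\le M\quad\text{on }[t-1,t].
\]

\emph{Step 1: $S$ is bounded in $L^p$.}
Pick $s\in[t-1,t)$ with $D(s)\le M$. Lemma~\ref{le:max} with $q=p$ and the
embedding $H^{1/2}\subset L^p$ give
\[
\|\theta(t)\|_p\le\|\theta(s)\|_p+\|f\|_p\lesssim1.
\]

\emph{Step 2: $S$ is totally bounded in $L^1$.}
Let $N\ge1$. Since $\int_{t-1}^{t-e^{-N}}(t-s)^{-1}\,ds=N$, there is a time
$s\in[t-1,t-e^{-N}]$ with
\begin{equation}\label{goodtime}
(t-s)D(s)\le\frac MN,\qquad\text{and in particular}\qquad D(s)\le Me^N.
\end{equation}
Let $z(\sigma)=e^{-(\sigma-s)A}\theta(s)$. Then $z\in W(s,t)$ because
$\theta(s)\in H^1$. Testing $\partial_tz+Az=0$ with $\La z$, we obtain
\begin{equation}\label{free}
\|\La^{1/2}z(t)\|_2^2+2\nu\int_s^t\|\nabla z\|_2^2\,d\sigma\le D(s).
\end{equation}
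The difference $w=\theta-z$ solves
\[
\partial_tw+u\cdot\nabla w+Aw=f-u\cdot\nabla z,\qquad w(s)=0.
\]
Apply Lemma~\ref{le:max} with $q=1$, and use
$\|u\cdot\nabla z\|_1\le M\|\nabla z\|_2$. By the Cauchy--Schwarz inequality in
time, \eqref{free} and \eqref{goodtime},
\[
\|\theta(t)-z(t)\|_1\le(t-s)\|f\|_1+M\sqrt{\frac{(t-s)D(s)}{2\nu}}
\lesssim\frac1{\sqrt N}.
\]
Again by \eqref{free} and \eqref{goodtime}, $z(t)$ lies in the ball
\[
K_N=\Big\{g\in H^{1/2}:\ \int_{\T^2}g\,dx=0,\ \ \|\La^{1/2}g\|_2^2\le Me^N\Big\},
\]
which is compact in $L^2$, hence in $L^1$. Thus for every $N$, all of $S$ lies
within $L^1$-distance $C/\sqrt N$ of a compact set. So $S$ is totally bounded in
$L^1$.

\emph{Step 3: $S$ is totally bounded in $L^2$.}
Let $\alpha=\frac{p-2}{2p-2}>0$. For $g_1,g_2\in S$, H\"older's inequality and
Step 1 give
\[
\|g_1-g_2\|_2\le\|g_1-g_2\|_1^{\alpha}\,\|g_1-g_2\|_p^{1-\alpha}
\lesssim\|g_1-g_2\|_1^\alpha,
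\]
and the claim follows from Step 2.
\end{proof}

\section{Global attractor}\label{sec:att}

It remains to pass to the limit. Because $K$ is compact, the Fourier series of
its elements converge in $L^2$ uniformly over $K$. Consequently:
\begin{itemize}
\item[($*$)] If a sequence of $K$-valued functions on a time interval has each
Fourier coefficient converging uniformly, then the sequence converges uniformly
in $L^2$, and its limit is $K$-valued.
\end{itemize}

\begin{Lemma}\label{le:approx}
Let $\theta$ be a viscosity solution on $[0,\infty)$ with
$\|\La^{-1/2}\theta(0)\|_2<r$. Then $\theta(t)\in K$ for $t\ge\tau_r$. Moreover,
for any $b>\tau_r$ and $\eta>0$ there is a solution $\vartheta$ of \eqref{VQG}
with $\e<\eta$ such that
\[
\|\La^{-1/2}\vartheta(0)\|_2\le r,\qquad
\sup_{[\tau_r,b]}\|\vartheta-\theta\|_2<\eta.
\]
\end{Lemma}

\begin{proof}
Let $\theta_n$ be approximations of $\theta$ on $[0,b]$, continued to
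$[0,\infty)$. Since $\theta_n(0)\to\theta(0)$ weakly in $L^2$, we have
$\|\La^{-1/2}\theta_n(0)\|_2\le r$ for large $n$. By Theorem~\ref{thm:K}, these
$\theta_n$ are $K$-valued on $[\tau_r,b]$. By ($*$), they converge to $\theta$ in
$C([\tau_r,b];L^2)$, and $\theta$ is $K$-valued there. Take $\vartheta=\theta_n$
with $n$ large.
\end{proof}

\begin{Lemma}\label{le:limit}
Let $\theta^n$ be viscosity solutions on $[0,\infty)$ with $\theta^n(0)$ bounded
in $L^2$, and let $t_n\to\infty$. Then a subsequence of $\theta^n(t_n+\cdot)$
converges in $L^2$, locally uniformly on $\R$, to a complete viscosity solution
$v:\R\to K$.
\end{Lemma}

\begin{proof}
Fix $r>\sup_n\|\La^{-1/2}\theta^n(0)\|_2$. For large $n$, let $\vartheta_n$ be
given by Lemma~\ref{le:approx} for $\theta^n$, with $b=2t_n$ and $\eta=1/n$. It
is enough to prove the convergence for $v_n=\vartheta_n(t_n+\cdot)$. On
$[\tau_r-t_n,\infty)$ the function $v_n$ is $K$-valued, and for smooth $\phi$,
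\begin{equation}\label{weak}
\frac{d}{dt}(v_n,\phi)=(v_nR^\perp v_n,\nabla\phi)
-(v_n,\nu\La\phi-\e_n\Delta\phi)+(f,\phi).
\end{equation}
So each Fourier coefficient of $v_n$ is bounded and Lipschitz in time, uniformly
in $n$. By the Arzel\`a--Ascoli theorem, a diagonal argument and ($*$), a
subsequence converges in $L^2$, locally uniformly, to a continuous function
$v:\R\to K$. Then $v_nR^\perp v_n\to vR^\perp v$ in $L^1$, locally uniformly in
time, and we may pass to the limit in \eqref{weak}. Hence $v$ is a weak solution.
It is a viscosity solution because the $v_n$ solve \eqref{VQG} with $\e_n\to0$.
\end{proof}

The solution $v$ just constructed belongs to $L^2_{\mathrm{loc}}(\R;H^{1/2})$ by
\eqref{energy}, and it is the strong limit of one approximating sequence on all
compact intervals at once. The same construction, applied to the solutions
$\vartheta_n$ of \eqref{VQG} with zero data and $\e=1/n$, shows that
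$\A\neq\emptyset$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Time translates of a bounded complete viscosity solution $v$ are again such
solutions, so $v(t)\in\A$ for all $t\in\R$.

\emph{Compactness.} For such a $v$, choose
$r>\sup_t\|\La^{-1/2}v(t)\|_2$. Lemma~\ref{le:approx}, applied to
$v(\cdot-\tau_r)$, gives $v(0)\in K$. Thus $\A\subset K$. Now let $v^n$ be any
sequence of bounded complete viscosity solutions. The solutions
$\theta^n=v^n(\cdot-n)$ start in $K$. By Lemma~\ref{le:limit} with $t_n=n$, a
subsequence of $v^n(0)$ converges in $L^2$ to a point of $\A$. So $\A$ is
compact.

\emph{Tracking.} Suppose that the last assertion of the theorem fails for some
$B$, $\delta$ and $T$. Then there are times $t_n\to\infty$ and viscosity
solutions $\theta^n$ with $\theta^n(0)\in B$ such that
\[
\sup_{[t_n,t_n+T]}\|\theta^n-\tilde v\|_2\ge\delta
\]
for every bounded complete viscosity solution $\tilde v$. Let $v$ be given by
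Lemma~\ref{le:limit}. Taking $\tilde v=v(\cdot-t_n)$, with $n$ large in the
subsequence, we reach a contradiction.

\emph{Attraction and minimality.} By \eqref{tracking}, $\A$ attracts every
bounded set. Let $F$ be another closed set with this property, and let
$v(0)\in\A$. For every $t>0$, the solution $v(\cdot-t)$ starts in $K$ and equals
$v(0)$ at time $t$. Since $F$ attracts $K$, the distance from $v(0)$ to $F$ is
zero. Therefore $\A\subset F$.
\end{proof}

\begin{Remark}
One further step extends Theorem~\ref{thm:main} to every mean-zero
$f\in H^{-1/2}$. In that case \eqref{VQG} is still well posed in the energy
class. Lemma~\ref{le:energy} and the present section use only
$\|\La^{-1/2}f\|_2$, so it suffices to recover Theorem~\ref{thm:K}. Given
$h\in(0,1)$, pick $a\in(t-h,t-h/2)$ with $\theta(a)\in H^1$. Keeping the drift
$u=R^\perp\theta$, solve the linear problem
\[
\partial_t\rho+u\cdot\nabla\rho+A\rho=0,\qquad\rho(a)=\theta(a).
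\]
Ladyzhenskaya's inequality gives $u\in L^4(\T^2\times(a,t))$, whence
$\rho\in W(a,t)$. The $L^2$ estimates for $\theta-\rho$ and for $\rho$ yield
\[
\|\theta(t)-\rho(t)\|_2^2\le\frac h\nu\|\La^{-1/2}f\|_2^2,\qquad
\int_a^t\|\La^{1/2}\rho\|_2^2\,ds\le\frac{M^2}{2\nu}.
\]
The only bound on the drift used in Steps 1--3 is $\|u\|_2\le M$. These steps
therefore apply to $\rho$ on $[t-h/2,t]$, with zero force and $p=4$, and place
$\rho(t)$ in a compact subset of $L^2$ that depends on $h$ but not on $\theta$,
$t$ or $\e$. As $h$ is arbitrary, $S$ is totally bounded.
\end{Remark}

\end{document}
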